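\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathcal T}}
\newcommand\K{{\mathcal K}}
\newcommand\lc{\operatorname{lc}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{The Heights of Torsion in Graph Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We locate the torsion in the chromatic cohomology of a graph over $\Z[x]/(f)$, where $f$ is any monic polynomial of degree at least two whose discriminant is not $\pm1$. Apart from the first cohomology of bipartite graphs, we determine exactly which groups $H^i(G)$ have torsion. The answer does not depend on $f$, and each of these groups has $\Z[x]/(f,f')$ as a direct summand. In particular, over $\Z[x]/(x^m)$ an odd cycle gives a summand $\Z_m$ of $H^1$, and an even cycle gives one of $H^2$. The excluded case behaves differently: for each $m\ge3$, every finite abelian group is a summand of $H^1$ of some bipartite graph. We also compute $H^{v-2}$ of a connected graph with $v$ vertices over an arbitrary commutative algebra.
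\end{abstract}

\tableofcontents

\section{Introduction}

Following Khovanov's categorification of the Jones polynomial \cite{K00}, L.~Helme-Guizon and Y.~Rong \cite{HR04,HR05} attached cohomology groups $H^i_\A(G)$ to a graph $G$ and a commutative algebra $\A$. Their Euler characteristic is an evaluation of the chromatic polynomial. The most studied algebras are $\A_m=\Z[x]/(x^m)$ and their deformations.

The study of torsion in these groups was begun by Helme-Guizon, J.~Przytycki and Rong \cite{HPR06}. Their main theorem concerns $\A_2$: for a simple graph, an odd cycle forces an element of order two in $H^1$, and an even cycle forces one in $H^2$. For $\A_m$ they conjectured that any cycle forces torsion of order dividing $m$ somewhere in the cohomology. They also suggested that a triangle should give $\Z_m$ in $H^1$, and a square $\Z_m$ in $H^2$.

Polygons were then settled by Przytycki \cite{P10}, through Hochschild homology. M.~Pabiniak, Przytycki and R.~Sazdanovi\'c \cite{PPS09} proved the statement about triangles for $m=3$, and found torsion of every order over $\A_3$. Over $\A_2$, A.~Lowrance and Sazdanovi\'c \cite{LS17} showed that all torsion has order two and that the chromatic polynomial determines the cohomology. Sazdanovi\'c and D.~Scofield \cite{SS18} found the largest nonzero height over $\A_2$ and studied gaps in the torsion of outerplanar graphs. For general $m$, the closest earlier work is that of A.~Banerjee, A.~Chakraborty, S.~K.~Das and P.~Paul \cite{BCDP25}. Using a spanning tree model, they found the largest nonzero height over $\A_m$ and proved the existence of torsion of order dividing $m$.

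Here we determine the heights at which torsion occurs, and we do so for all the algebras $\Z[x]/(f)$ at once (Theorem \ref{main}). For example, let $G$ be a connected simple graph with $v$ vertices, $b$ blocks and at least two cycles. Then $\Z_m$ is a direct summand of $H^i_{\A_m}(G)$ for every $i$ with $2\le i\le v-b-1$, and also for $i=1$ if $G$ is not bipartite. Above these heights the cohomology vanishes. The theorem of \cite{HPR06} on odd and even cycles extends to every $m$, and the statements about triangles and squares are special cases.

Section 2 recalls the cochain complex and describes its dual. In Section 3 we compute the top cohomology group for any algebra. Section 4 contains the main theorem and its proof. In Section 5 we specialize to $\A_m$ and show that the one group not covered by the main theorem, $H^1$ of a bipartite graph, can have arbitrary torsion.

\section{The graph cohomology and its dual}

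\subsection{The cochain complex}

Let $k$ be a commutative ring and $\A$ a commutative $k$-algebra with identity. Unmarked tensor products are over $k$. Let $G$ be a finite graph with vertex set $V$ and edge set $E$. For $s\subseteq E$, let $[G:s]$ be the spanning subgraph with edge set $s$, and let $\A_s$ be the tensor product of copies of $\A$ indexed by its components. Put $C^i(G)=\bigoplus_{|s|=i}\A_s$. The differential is the usual signed sum of the maps $\A_s\to\A_{s\cup e}$, which multiply two factors if $e$ joins two components and are the identity otherwise. The cohomology is $H^i_\A(G)$, or simply $H^i(G)$, and $i$ is called the \emph{height}. Over $\A_m$ there is a second grading, by degree in $x$, and we write $H^{i,j}$.

Each $\A_s$ is a quotient of $\A^{\otimes V}$, and the differential is linear over this ring. Thus each vertex $w$ makes $C^*(G)$ a complex of $\A$-modules. A map that is linear for this structure is called \emph{$w$-linear}.

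We use the following facts from \cite{HR05}, whose proofs work over any $k$. For every edge $e$ there is a short exact sequence of complexes
\begin{equation}\label{ses}
0\to C^{*-1}(G/e)\overset{\alpha}{\to}C^*(G)\to C^*(G-e)\to0 .
\end{equation}
A graph with a loop has no cohomology, and deleting one of two parallel edges induces an isomorphism. A forest has cohomology only at height $0$. Also, if $G=G_1*_wG_2$ is the union of two graphs that share only the vertex $w$, then $C^*(G)=C^*(G_1)\otimes_\A C^*(G_2)$.

It is therefore enough to study simple graphs. A \emph{block} of a simple graph is a bridge or a maximal $2$-connected subgraph, where $2$-connected graphs have at least three vertices. Write $v(G)$ for the number of vertices, and put
\[
r(G)=\sum_{\text{blocks }B}\bigl(v(B)-2\bigr).
\]
For a connected graph with $v$ vertices and $b$ blocks, $r(G)=v-b-1$. For a loopless graph with parallel edges, $r$ refers to the underlying simple graph. The polygon with $n$ vertices is denoted by $P_n$.

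\subsection{The dual complex}\label{dual}

Now let $\A=k[x]/(f)$, with $f$ monic of degree $m\ge2$. As in \cite{PPS09}, computations are easier in the dual complex. For its relation to the Kriz model of a configuration space, see \cite{BM19}.

Write $x_u$ for the copy of $x$ at the vertex $u$. The divided differences of $f$ are the symmetric polynomials defined by
\begin{equation}\label{dd}
(x-y)f[x,y]=f(x)-f(y),\qquad (x-z)f[x,y,z]=f[x,y]-f[y,z].
\end{equation}
They are monic in each variable, of degrees $m-1$ and $m-2$ respectively, and $f[x,x]=f'(x)$.

Let $\varepsilon:\A\to k$ be the coefficient of $x^{m-1}$. The pairing $\varepsilon(ab)$ is perfect. In $\A\otimes\A$ we have $(x-y)f[x,y]=0$ and $(1\otimes\varepsilon)f[x,y]=1$, so the adjoint of multiplication is $a\mapsto a(x)f[x,y]$. Hence $C_*(G)=\Hom_k(C^*(G),k)$ has the following description. An $i$-chain is a sum of terms $a\,e_1\wedge\dots\wedge e_i$ with $s=\{e_1,\dots,e_i\}$ and $a\in\A_s$. The boundary $\partial$ deletes the edges one at a time, with alternating signs. Deleting $uu'$ leaves $a$ unchanged if this edge lies on a cycle of $[G:s]$. Otherwise it multiplies any lift of $a$ by $f[x_u,x_{u'}]$.

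We write $H_i(G)$ for the homology. For a loopless graph,
\begin{equation}\label{ring}
H_0(G)=\A^{\otimes V}\big/\bigl(f[x_u,x_{u'}]:uu'\in E\bigr).
\end{equation}
We call $f[x_u,x_{u'}]=0$ the \emph{edge relation} of $uu'$.

The boundary is $\A^{\otimes V}$-linear, and $C_*(G)$ is free over $\A$ through each vertex. It splits as a tensor product over $\A$ when $G=G_1*_wG_2$. For a single edge, the boundary map is split injective over either endpoint, with free cokernel $\A[y]/(f[x,y])$. So adding a pendant edge, like adding an isolated vertex, replaces each homology or cohomology group by a sum of copies of itself.

A subgraph $T\subseteq G$ gives a chain map $C_*(T)\to C_*(G)$, which puts $1$ at the new vertices. The dual of (\ref{ses}) is
\begin{equation}\label{dses}
0\to C_*(G-e)\to C_*(G)\overset{\rho}{\to}C_{*-1}(G/e)\to0,
\end{equation}
where $\rho(\omega\wedge e)=\omega$ and $\rho$ kills the terms without $e$. For a loopless graph, identifying parallel edges in the exterior products defines a chain map to the complex of the underlying simple graph. It is left inverse to the inclusion of that graph, so it is an isomorphism on homology.

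A \emph{reduction} of a simple graph is a sequence of steps, each of which contracts an edge and then merges parallel edges. A reduction of $G$ to $\bar G$ in $j$ steps gives an $\A^{\otimes V}$-linear chain map $C_*(G)\to C_{*-j}(\bar G)$, again denoted by $\rho$. A reduction of a subgraph $T$ is also a reduction of $G$, and $\rho$ commutes with the inclusions. If $T$ is induced in $G$, then $\bar T$ is induced in $\bar G$.

\section{General results}

\subsection{Vanishing}

The following bound is in \cite{SS18} for $\A_2$ and in \cite{BCDP25} for $\A_m$. We need it for other algebras.

\begin{proposition}\label{vanishing}
For any $\A$ and any loopless graph $G$, we have $H^i(G)=0$ for $i>r(G)$.
\end{proposition}

\begin{proof}
We use induction on the number of edges, and may assume that $G$ is simple and not a forest. Let $e$ be an edge of a $2$-connected block $B$. Both $B-e$ and $B/e$ are connected and have an edge, so $r(B-e)\le v(B)-2$ and $r(B/e)\le v(B)-3$. The other blocks are unaffected. Hence $r(G-e)\le r(G)$ and $r(G/e)\le r(G)-1$, and the long exact sequence of (\ref{ses}) applies.
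\end{proof}

\subsection{The top group}

Let $\Omega$ be the module of K\"ahler differentials of $\A$ over $k$, with universal derivation $D$. Crapo's invariant $\beta(G)$ \cite{C67} is $1$ for a single edge, and $0$ for larger trees and for graphs with loops. It satisfies $\beta(G)=\beta(G-e)+\beta(G/e)$ when $e$ is neither a loop nor a bridge. The next theorem extends the computation for polygons with diagonals in \cite{HPR06}.

\begin{theorem}\label{top}
Let $\A$ be any commutative $k$-algebra with identity, and let $G$ be a connected loopless graph with $v\ge3$ vertices. There is an isomorphism
\[
H^{v-2}_\A(G)\cong\Omega^{\oplus\beta(G)}
\]
that is $w$-linear for every vertex $w$. If $G$ is simple, $v\ge4$ and $e$ is not a bridge, then $\alpha:H^{v-3}(G/e)\to H^{v-2}(G)$ is split injective.
\end{theorem}

\begin{proof}
Let $L(G)$ be the degree one part of the complex of $G$ over $\A_2$. Its term at $s$ is the free abelian group on the components of $[G:s]$. For a tree with $n$ edges the cohomology over $\A_2$ is $\A_2\otimes(\Z x)^{\otimes n}$, at height $0$ \cite{HR04}. So $L$ has cohomology $\Z$ for a single edge and is acyclic for larger trees. Induction with (\ref{ses}) now shows, for connected loopless $G$ with $v\ge2$, that the cohomology of $L(G)$ is a free group $F(G)$ of rank $\beta(G)$ at height $v-2$. For an edge $e$ on a cycle of a simple graph, it also gives a split exact sequence
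\begin{equation}\label{F}
0\to F(G/e)\to F(G)\to F(G-e)\to0.
\end{equation}

If $[G:s]$ has components $U_1,\dots,U_n$, put
\[
\Theta(a_1\otimes\dots\otimes a_n)=\sum_{t=1}^n\Bigl(\prod_{l\ne t}a_l\Bigr)Da_t\otimes U_t .
\]
By the Leibniz rule, $\Theta$ is a chain map $C^*(G)\to\Omega\otimes_\Z L(G)$. It is compatible with (\ref{ses}).

Suppose that $a\in\A$ acts at a vertex $w\in U_t$. Then $\Theta a-a\Theta$ sends $a_1\otimes\dots\otimes a_n$ to $a_1\cdots a_n\,Da\otimes U_t$. This map factors through the complex with $\A$ at each vertex of the cube and identity maps on the edges, which is acyclic. So $\Theta$ is $w$-linear on cohomology, for every $w$.

We prove by induction on the number of edges that $\Theta:H^{v-2}(G)\to\Omega\otimes_\Z F(G)$ is bijective. We may assume that $G$ is simple. For a tree both sides are zero.

Let $G=P_3$, and let $I$ be the kernel of multiplication $\A\otimes\A\to\A$. Since multiplication splits over either factor, $H^0(G-e)=I\otimes_\A I$. Also $H^0(G/e)=I$, and the connecting map has image $I^2$. Thus $H^1(G)=I/I^2$. On $I$ we have $\Theta(\sum a\otimes b)=(\sum a\,Db)\otimes(U_2-U_1)$, and $U_2-U_1$ generates $F(G/e)\cong F(G)$. So $\Theta$ is the standard isomorphism $I/I^2\cong\Omega$.

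If $v\ge4$ and $e$ lies on a cycle, Proposition \ref{vanishing} gives an exact sequence
\[
H^{v-3}(G/e)\overset{\alpha}{\to}H^{v-2}(G)\to H^{v-2}(G-e)\to0 .
\]
It maps under $\Theta$ to the sequence (\ref{F}) tensored with $\Omega$, and the two outer maps are bijective by induction. Hence so is the middle one, and $\alpha$ is split injective.
\end{proof}

\subsection{Polygons}

If $\A$ is free over $k$, then $H^i_\A(P_n)$ is the Hochschild homology group $HH_{n-1-i}(\A)$ for $1\le i\le n-2$ \cite[Theorem 3.1 and its corollary]{P10}. For $\A=k[x]/(f)$ with $f$ monic, Hochschild homology is computed by the periodic complex $\A\overset{0}{\leftarrow}\A\overset{f'}{\leftarrow}\A\overset{0}{\leftarrow}\cdots$ \cite{BA91}. We record the result.

\begin{fact}\label{polyfact}
Let $\A=k[x]/(f)$ with $f$ monic, and let $1\le i\le n-2$. Then $H^i(P_n)$ is isomorphic to $\A/(f')$ if $n-i$ is even, and to the annihilator of $f'$ in $\A$ if $n-i$ is odd.
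\end{fact}

\section{Torsion when the algebra is $\Z[x]/(f)$}

\subsection{Preliminary observations}

For a monic $f\in\Z[x]$ of degree $m\ge2$, put $J_f=\Z[x]/(f,f')$. This is the first cohomology of the triangle \cite{HPR06}. As a group, $J_{x^m}=\Z^{m-1}\oplus\Z_m$.

\begin{lemma}\label{disc}
The group $J_f$ has torsion unless the discriminant of $f$ is $\pm1$.
\end{lemma}

\begin{proof}
If the discriminant is not zero, its absolute value is the order of $J_f$. Otherwise, let $p$ be a prime dividing the multiplicity of some complex root. The rank of $J_f$ is $m-n$, where $n$ is the number of distinct complex roots. The dimension of $J_f/pJ_f$ is $m-n_p$, where $n_p$ is the number of distinct roots of $f$ in $\overline{\mathbb F}_p$ whose multiplicity is prime to $p$. On reducing the roots modulo a prime above $p$, either two of them collide or the multiplicities are preserved. In both cases $n_p<n$, so $J_f$ has $p$-torsion.
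\end{proof}

If the discriminant is $\pm1$, then no graph has cohomology at positive heights. Indeed, over each $\overline{\mathbb F}_p$ the algebra is then a product of $m$ copies of the field. The complex splits into summands indexed by the $m$-colorings of $V$. An improper coloring gives an acyclic summand, and a proper one gives a summand at height $0$.

\begin{definition}
For a simple graph $G$, define a set of heights $\T(G)$ by
\[
\T(G)=\begin{cases}
\emptyset&\text{if $G$ is a forest,}\\
\{1\le i\le n-2:\ n-i\text{ even}\}&\text{if $G$ has just one cycle, of length $n$,}\\
\{2,3,\dots,r(G)\}&\text{if $G$ has more cycles and is bipartite,}\\
\{1,2,\dots,r(G)\}&\text{otherwise.}
\end{cases}
\]
\end{definition}

Note that $1\in\T(G)$ exactly when $G$ has an odd cycle, and that $2\in\T(G)$ whenever $G$ has an even cycle.

\subsection{The result}

\begin{theorem}\label{main}
Let $f\in\Z[x]$ be monic of degree at least two, let $\A=\Z[x]/(f)$, and let $G$ be a simple graph.
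\begin{enumerate}
\item[(a)] If $i\in\T(G)$, then $J_f$ is a direct summand of $H^i_\A(G)$.
\item[(b)] If $i\notin\T(G)$ and $i\ne1$, then $H^i_\A(G)$ is torsion free.
\end{enumerate}
Thus, if the discriminant of $f$ is not $\pm1$ and we exclude height $1$ for bipartite graphs, $H^i_\A(G)$ has torsion if and only if $i\in\T(G)$.
\end{theorem}

\begin{proof}
(b) The group $H^0(G)$ lies in a free group, and $H^i(G)=0$ for $i>r(G)$. In the only remaining case, $G$ has one cycle, of length $n$, and $n-i$ is odd. Then $G$ is obtained from $P_n$ by adding pendant edges and isolated vertices. So $H^i(G)$ is a sum of copies of $H^i(P_n)$, which embeds in $\A$ by Fact \ref{polyfact}.

(a) This follows from Lemma \ref{special} and Proposition \ref{final} below. The last assertion then follows from Lemma \ref{disc}.
\end{proof}

\subsection{The generic polynomial}

As in equivariant link homology \cite{Kr10}, we treat the coefficients of $f$ as variables. \emph{For the rest of Section 4,}
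\[
k=\Z[\lambda_1,\dots,\lambda_m],\qquad f=x^m+\lambda_1x^{m-1}+\dots+\lambda_m,
\]
and we put $\A=k[x]/(f)$ and $J=\A/(f')$. The ring $\A$ is a polynomial ring in $\lambda_1,\dots,\lambda_{m-1},x$, so $\A\overset{f'}{\to}\A$ is a free resolution of $J$. The discriminant is a nonzero element of $k$ divisible by $f'$ in $\A$. Hence $J$ is a torsion $k$-module, and $\Ext^p_k(J,k)=0$ for $p\ne1$. Also $\Omega\cong J$.

We write $M[j]$ for a module $M$ regarded as a chain complex at height $j$. A \emph{functional} at height $j$ is a linear map on $j$-chains that vanishes on boundaries.

\begin{definition}
For a vertex $w$ of $G$, let $\K(G,w)$ be the set of $i\ge1$ such that $J[i-1]$ is a retract of $C_*(G)$ in the derived category of $\A$-modules, where $\A$ acts at $w$.
\end{definition}

\begin{lemma}\label{special}
If $i\in\K(G,w)$, then for every monic $g\in\Z[x]$ of degree $m$ the group $J_g$ is a direct summand of $H^i_{\Z[x]/(g)}(G)$.
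\end{lemma}

\begin{proof}
Place $\A\overset{f'}{\to}\A$ at heights $i$ and $i-1$. This complex and $C_*(G)$ are bounded and free over $\A$, so the first is a retract of the second up to chain homotopy. That property survives the base change $k\to\Z$ taking $f$ to $g$, and it survives dualizing over $\Z$. Multiplication by $g'$ is self-adjoint, so the dual of the two-term complex has cohomology $J_g$ at height $i$.
\end{proof}

Our functionals come from the ring
\[
Q=J[y]/(f[x,y]),
\]
which is free over $J$ on $1,y,\dots,y^{m-2}$. Let $\lc:Q\to J$ be the coefficient of $y^{m-2}$, and put $\delta=f[x,x,y]$. Since $f'(x)=0$ in $J$, setting $y=x$ defines a ring map $Q\to J$. By (\ref{dd}) we have $f(y)=0$ and $(y-x)\delta=0$ in $Q$. Therefore
\begin{equation}\label{lc}
\lc\bigl(\delta\,q(y)\bigr)=q(x)\qquad\text{for all }q\in Q.
\end{equation}

Let $S$ be an independent set of vertices of a simple graph $G$. Take one copy of $Q$, with variable $y_a$, for each $a\in S$. There is a ring map
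\[
\theta_S:H_0(G)\to\bigotimes\nolimits_{a\in S}Q\qquad\text{(tensor product over $J$)}
\]
that sends $x_a$ to $y_a$ for $a\in S$ and all other variables to $x$. Indeed, each edge relation becomes $f[x,y_a]=0$ or $f'(x)=0$.

A \emph{standard product} in $H_0(G)$ is an element
\[
\prod_{a\in S}f[x_{p(a)},x_a,x_{q(a)}],
\]
where $S$ is independent and the vertices $p(a)$ and $q(a)$ lie outside $S$. The vertices of $S$ are its \emph{centers}.

\begin{lemma}\label{detect}
Let $\gamma\in H_{i-1}(G)$ be killed by $f'(x_w)$. Suppose that some reduction of $G$ takes $\gamma$ to a standard product, and that the image of $w$ is not a center. Then $i\in\K(G,w)$.
\end{lemma}

\begin{proof}
Apply $\rho$, then $\theta_S$, and then $\lc$ in each factor. This is a $w$-linear functional $\phi$ with values in $J$, and $\phi(\gamma)=1$ by (\ref{lc}). Choose a cycle $\omega$ representing $\gamma$ and a chain with boundary $f'(x_w)\omega$. They define a chain map from the free resolution of $J[i-1]$ to $C_*(G)$. Its composite with $\phi$ induces the identity of $J$.
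\end{proof}

The lemma imposes no condition on the edges between vertices that are not centers. This is why a class built on a small subgraph can be detected in all of $G$.

\subsection{The case of one block}

We call a class in $H_j(T)$ \emph{diagonal} if it is killed by $x_u-x_{u'}$ and by $f'(x_u)$ for all vertices $u,u'$ of $T$. For a path $p_0,p_1,\dots,p_n$, put
\[
\pi_n=\prod_{1\le t\le n/2}f[x_{p_{2t-2}},x_{p_{2t-1}},x_{p_{2t}}].
\]
By (\ref{dd}), the edge relations of the path imply
\begin{equation}\label{slide}
(x_{p_{2t}}-x_{p_0})\,\pi_n=0\qquad\text{for }2t\le n.
\end{equation}

The next two lemmas supply diagonal classes. The third raises their height.

\begin{lemma}\label{polygon}
Let $u,u'$ be vertices of $P_n$, possibly equal, and let $j\ge0$.
\begin{enumerate}
\item[(a)] If $j\ge1$ and $n-j$ is even, then $H_j(P_n)=0$.
\item[(b)] If $n-j=2g+1\ge3$, then there is a diagonal class in $H_j(P_n)$ that some reduction to $P_{2g+1}$ takes to a standard product. Neither $u$ nor $u'$ is mapped to a center.
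\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the universal coefficient spectral sequence
\begin{equation}\label{ucss}
\Ext^p_k(H^q(G),k)\ \Longrightarrow\ H_{q-p}(G).
\end{equation}
By Fact \ref{polyfact} and Proposition \ref{vanishing}, a term with $G=P_n$ and $q\ge1$ vanishes unless $p=1$ and $n-q$ is even.

(b) Contract $j$ edges, each time choosing one at the image of $u$. Number the vertices of the resulting polygon $0,1,\dots,2g$, starting at the image of $u$. One of the two directions gives the image of $u'$ an even number, and we choose that one. Let $\sigma=\pi_{2g}$ for the path $0,1,\dots,2g$. This is a standard product whose centers are the odd vertices.

We check that $\sigma$ is diagonal. By (\ref{slide}) the variables of even index agree on $\sigma$, and so $f'(x_0)\sigma=f[x_0,x_{2g}]\sigma=0$. Let $\sigma'$ be the product with its $t$-th factor omitted. Applying (\ref{dd}), and then (\ref{slide}) to the paths on either side of that factor, gives
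\[
(x_{2t-1}-x_{2t-2})\sigma=-f[x_{2t-2},x_{2t}]\sigma'=-f[x_0,x_{2g}]\sigma'=0 .
\]

Now let $j\ge1$. Paths have no homology at positive heights. By (\ref{dses}), the map $\rho:H_t(P_{2g+1+t})\to H_{t-1}(P_{2g+t})$ is therefore injective for $t=1$ and bijective for $t\ge2$. For $t=1$ the connecting map sends $\sigma$ to $\pm f[x_0,x_{2g+1}]\sigma$ in $H_0$ of the path $0,1,\dots,2g+1$. This equals $\pm f[x_{2g},x_{2g+1}]\sigma=0$. So $\sigma$ lifts to $H_j(P_n)$, and the lift is diagonal because $\rho$ is linear and injective.
\end{proof}

\begin{lemma}\label{topclass}
Let $T$ be a $2$-connected simple graph. Then $H_j(T)=0$ for $j\ge r(T)$. There is a diagonal class in $H_{r(T)-1}(T)$ that some reduction to a triangle $123$ takes to $f[x_1,x_2,x_3]$.
\end{lemma}

\begin{proof}
Put $r=r(T)=v(T)-2$. There is no cohomology above height $r$, and $H^r(T)$ is a sum of copies of $J$ by Theorem \ref{top}. So (\ref{ucss}) gives the vanishing, together with a natural exact sequence
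\[
0\to\Ext^1_k(H^r(T),k)\to H_{r-1}(T)\to\Hom_k(H^{r-1}(T),k).
\]
Denote the submodule on the left by $N(T)$. The isomorphism of Theorem \ref{top} is linear at every vertex, so all classes in $N(T)$ are diagonal. If $v(T)\ge4$ and $T/e$ is $2$-connected, then $\rho:N(T)\to N(T/e)$ is onto, because $\alpha$ is split injective.

Such an edge $e$ always exists. Any vertex $a$ has a neighbor that is not a cut vertex of $T-a$, as one sees in an end block of $T-a$, and we contract the edge between them. We thus obtain a reduction to $P_3$ that maps $N(T)$ onto $N(P_3)$.

By the proof of Lemma \ref{polygon}, the class $f[x_1,x_2,x_3]\in H_0(P_3)$ is killed by $f'(x_1)$, and hence by the discriminant. The last term of the exact sequence is torsion free over $k$, so this class lies in $N(P_3)$.
\end{proof}

Since $f[x_1,x_2,x_3]$ is symmetric, any vertex of the triangle may serve as its center.

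\begin{lemma}\label{ear}
Let $u\ne u'$ be vertices of a simple graph $T$. Let $T_\ell$ be obtained from $T$ by attaching a path $u=p_0,p_1,\dots,p_\ell=u'$ with new interior vertices. Let $\gamma\in H_j(T)$ be diagonal, let $1\le c\le\ell-1$, and suppose that
\[
H_{j+1}(T)=\dots=H_{j+c}(T)=0.
\]
Then there is a class in $H_{j+c}(T_\ell)$ that is killed by $f'(x_w)$ for all $w\in V(T)$ and is taken to $\pi_{\ell-c}\,\gamma$ by contracting the last $c$ edges of the path.
\end{lemma}

\begin{proof}
Put $n=\ell-c$. For $1\le t\le c$, let $e$ be the last edge of the path in $T_{n+t}$. Then $T_{n+t}/e=T_{n+t-1}$. The graph $T_{n+t}-e$ is $T$ with a pendant path, so it has no homology at heights $j+1,\dots,j+c$. By (\ref{dses}),
\[
\rho:H_{j+t}(T_{n+t})\to H_{j+t-1}(T_{n+t-1})
\]
is injective for $t=1$ and bijective for $t\ge2$. It is enough to show that $\pi_n\gamma$ is in the image for $t=1$, since injectivity then gives the assertion about $f'(x_w)$.

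The connecting map sends $\pi_n\gamma$ to
\[
\pm f[x_{p_n},x_{u'}]\,\pi_n\gamma\in H_j(T_{n+1}-e).
\]
If $\omega$ is a cycle in $C_*(T)$ and $e'=ab$ is an edge of the pendant path, then $\partial(e'\wedge\omega)=f[x_a,x_b]\omega$. So the edge relations of that path, and with them (\ref{slide}), hold on multiples of $\gamma$. Also $x_{u'}\gamma=x_{p_0}\gamma$. If $n$ is odd, we may therefore replace $x_{u'}$ by $x_{p_{n-1}}$, and the class vanishes by an edge relation. If $n$ is even, the class equals $\pm f'(x_u)\pi_n\gamma=0$.
\end{proof}

\begin{proposition}\label{block}
Let $G$ be a simple graph, $B$ a $2$-connected block of $G$, and $w$ a vertex of $B$.
\begin{enumerate}
\item[(a)] If $w$ lies on an induced cycle of length $n$, then $\K(G,w)$ contains every $i$ with $1\le i\le n-2$ and $n-i$ even.
\item[(b)] For $1\le i\le r(B)$, at least one of $i$ and $i+1$ lies in $\K(G,w)$.
\item[(c)] If $B$ is not a polygon and $2\le i\le r(B)$, then $i\in\K(G,u)$ for some vertex $u$.
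\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{polygon}(b), with $j=i-1$, and Lemma \ref{detect}. The centers remain independent in $\bar G$ because the cycle is induced.

\medskip\noindent\emph{Step 1: shortest ears.} Let $T\ne B$ be an induced $2$-connected subgraph of $B$. An \emph{ear} of $T$ is a path in $B$ of length at least two, with distinct ends in $T$ and with its interior outside $T$. Ears exist because $B$ is $2$-connected. Choose a shortest one, $u=p_0,\dots,p_\ell=u'$, and let $T_\ell$ be its union with $T$.

If $\ell\ge3$, then $T_\ell$ is induced. Indeed, a chord between interior vertices would shorten the ear. An edge from an interior vertex $p_t$ to $z\in V(T)$ gives a shorter ear if $t\le\ell-2$ and $z\ne u$, and also if $t\ge2$ and $z\ne u'$. One of these applies to every such edge that is not on the ear.

For any $\ell$, the vertices of $T_\ell$ induce a $2$-connected graph whose value of $r$ is $r(T)+\ell-1$. Start from a shortest cycle through $w$, which is induced, and call its length $n$. Repeating the construction leads from this cycle to $B$.

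\medskip\noindent\emph{Step 2: heights above $n-2$.} Each $i$ with $n-2<i\le r(B)$ can be written as $i=r(T)+c$, with $1\le c\le\ell-1$, at some stage of Step 1. Apply Lemma \ref{ear} to the class of Lemma \ref{topclass}, and include the result in $G$. We obtain a class in $H_{i-1}(G)$ that is killed by $f'(x_u)$ and by $f'(x_w)$. Contracting the last $c$ edges of the ear, and then reducing $T$ to a triangle, takes it to
\[
f[x_1,x_2,x_3]\,\pi_{\ell-c}.
\]
As centers we take the vertices $p_{2t-1}$ with $2t\le\ell-c$, and one vertex $a$ of the triangle. If $\ell-c$ is even, choose $a$ different from the images of $u$ and $u'$. If $\ell-c$ is odd, choose it different from the images of $u$ and $w$.

When $\ell-c=1$ there is only one center. Otherwise $T_\ell$ is induced, and the only neighbors of $p_{2t-1}$ in its reduction are the images of $p_{2t-2}$ and $p_{2t}$, which are not centers. In both cases the product is standard in $\bar G$. Lemma \ref{detect} gives $i\in\K(G,u)$, and it gives $i\in\K(G,w)$ when $\ell-c$ is odd. If $\ell-c$ is even, then $c+1\le\ell-1$, and so $i+1\in\K(G,w)$. Together with (a), this proves (b).

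\medskip\noindent\emph{Step 3: the remaining heights.} For (c), it remains to treat $2\le i<n-2$ with $n-i$ odd. Let $T$ be the initial cycle. It has a shortest ear, since $B$ is not a polygon. Lemma \ref{polygon} gives $H_{i-1}(T)=0$. It also gives a diagonal class in $H_{i-2}(T)$ that reduces to a standard product $\sigma$ whose centers avoid the images of $u$ and $u'$. Lemma \ref{ear}, with $c=1$, now yields a class in $H_{i-1}(G)$ that is killed by $f'(x_u)$ and reduces to $\sigma\pi_{\ell-1}$.

The centers of $\sigma$ are pairwise nonadjacent in $\bar G$, because $T$ is induced and the only outside vertex merged into $T$ is merged with $u'$. If $\pi_{\ell-1}$ has centers, then $\ell\ge3$, and they are treated as in Step 2. So the product is standard, and $i\in\K(G,u)$.
\end{proof}

\subsection{The case of several blocks}

To add up the heights contributed by different blocks, we use the complex $\bar C(G,w)=J\otimes_\A C_*(G)$, where $\A$ acts at $w$. Let $\Sigma(G,w)$ be the set of $j$ for which $J[j]$ is a retract of $\bar C(G,w)$ in the derived category of $J$-modules. This complex is bounded and free over $J$. So $j\in\Sigma(G,w)$ means that there are a cycle $\eta\in\bar C_j(G,w)$ and a $w$-linear functional $\psi:C_j(G)\to J$ with $\psi(\eta)=1$.

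\begin{lemma}\label{rules}
Let $w$ be a vertex of a simple graph $G$.
\begin{enumerate}
\item[(a)] We have $0\in\Sigma(G,w)$. If $i\in\K(G,w)$, then $i-1,i\in\Sigma(G,w)$.
\item[(b)] If $G=G_1*_wG_2$, then
\[
\Sigma(G_1,w)+\Sigma(G_2,w)\subseteq\Sigma(G,w),\quad
\K(G_1,w)+\Sigma(G_2,w)\subseteq\K(G,w).
\]
\item[(c)] Suppose that $w$ is isolated and $z$ is any other vertex, or that $w$ is pendant with neighbor $z$. If $i\in\K(G-w,z)$, then $i-1,i\in\Sigma(G,w)$.
\item[(d)] If $r(G)\in\Sigma(G,w)$, then at this height $\psi$ can be chosen to lift to a $w$-linear functional with values in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At height $0$ take $\eta=1$ and $\psi=\theta_\emptyset$. For the second assertion, the map $\A\overset{f'}{\to}\A$ becomes zero after tensoring with $J$.

(b) Tensor the retractions, using $C_*(G)=C_*(G_1)\otimes_\A C_*(G_2)$.

(c) Let $M=J[y]/(g)$, where $g=f(y)$ in the first case and $g=f[x,y]$ in the second. By Section \ref{dual}, $\bar C(G,w)$ is quasi-isomorphic to $M\otimes_\A C_*(G-w)$, with $x_z$ acting as $y$. It therefore has the complex $M\overset{f'(y)}{\longrightarrow}M$, at heights $i$ and $i-1$, as a retract. In both cases $g=(y-x)g_1$ with $g_1$ monic. At height $i-1$ use the cycle $1$ and the functional that sets $y=x$. At height $i$ use $g_1$, which is a cycle because $f'(y)g_1=f'(x)g_1=0$, and the coefficient of $y^{\deg g_1}$.

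(d) Composition with $\varepsilon$ identifies $\Hom_\A(C_*(G),\A)$ with $C^*(G)$, which has no cohomology above $r(G)$. By the exact sequence $0\to\A\overset{f'}{\to}\A\to J\to0$, the functional $\psi$ lifts after a change by a coboundary. This change does not affect $\psi(\eta)$.
\end{proof}

\begin{proposition}\label{glue}
Let $w$ be a vertex of a simple graph $G$.
\begin{enumerate}
\item[(a)] If $w$ lies in a $2$-connected block $B$, then $\K(G,w)$ contains every $i$ with $r(B)\le i\le r(G)$.
\item[(b)] The set $\Sigma(G,w)$ contains every $j$ with $0\le j\le r(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts by induction on the number of vertices. We use the following remark twice. Given a nonempty finite family of graphs $G_z$, every integer from $0$ to $\sum r(G_z)$ can be written as
\begin{equation}\label{sum}
\sum\nolimits_z j_z,\qquad 0\le j_t\le r(G_t),\qquad j_z\in\{0,r(G_z)\}\ \text{ for }z\ne t,
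\end{equation}
for a suitable index $t$.

\medskip
(a) Delete the edges of $B$. For $z\in V(B)$, let $G_z$ be the component containing $z$, and add to $G_w$ all components that miss $B$. These \emph{branches} are disjoint and smaller than $G$, and $r(G)=r(B)+\sum r(G_z)$. Write $i-r(B)$ in the form (\ref{sum}).

Put $\Lambda=\A^{\otimes V(B)}$ and $d=r(B)-1$. Take the class and the reduction of Lemma \ref{topclass} for $B$. The class is diagonal, and $C_*(B)$ has no homology above height $d$. By truncation it defines a morphism $J[d]\to C_*(B)$ in the derived category of $\Lambda$-modules, where all variables act on $J$ as $x$.

Choose a vertex $a$ of the triangle different from the images of $w$ and $t$. Then $\theta_{\{a\}}\rho$ is a $\Lambda$-linear chain map $C_*(B)\to Q[d]$. Here $x_z$ acts on $Q$ as an element $y_z\in\{x,y\}$, and $y_w=y_t=x$. The composite $J\to Q$ is multiplication by $\delta$.

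The complex $Y=\bigotimes_zC_*(G_z)$ is bounded and free over $\Lambda$, and $C_*(G)=C_*(B)\otimes_\Lambda Y$. Tensoring with $Y$ therefore gives morphisms
\begin{equation}\label{factor}
(J\otimes_\Lambda Y)[d]\to C_*(G)\to(Q\otimes_\Lambda Y)[d]
\end{equation}
whose composite is multiplication by $\delta$. Note that $J\otimes_\Lambda Y$ is the tensor product over $J$ of the complexes $\bar C(G_z,z)$.

For each $z$ we choose a cycle $\eta_z\in\bar C_{j_z}(G_z,z)$ and a functional $\psi_z:C_{j_z}(G_z)\to Q$. We require that $\psi_z(x_z\omega)=y_z\psi_z(\omega)$, and that $\psi_z$ take the value $1$ on $\eta_z$ after we set $y=x$.
\begin{itemize}
\item For $z=t$, use (b) for $G_t$ and the inclusion $J\subseteq Q$. This is allowed because $y_t=x$.
\item For $z\ne t$ with $j_z=0$, take $\eta_z=1$. Take $\psi_z=\theta_\emptyset$ if $y_z=x$, and $\psi_z=\theta_{\{z\}}$ otherwise.
\item For the other $z$ we have $j_z=r(G_z)$. Use (b) for $G_z$ and Lemma \ref{rules}(d), followed by the map $\A\to Q$ that sends $x$ to $y_z$.
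\end{itemize}
The formula $q\otimes\bigotimes\omega_z\mapsto\lc\bigl(q\prod\psi_z(\omega_z)\bigr)$, extended by zero outside the heights $(j_z)$, defines a $J$-linear functional on $Q\otimes_\Lambda Y$. By (\ref{lc}) its value on $\delta\bigotimes\eta_z$ is $1$. With (\ref{factor}), this exhibits $J[i-1]$ as a $w$-linear retract of $C_*(G)$.

\medskip
(b) Part (a) and Proposition \ref{block}(b) give the following, for $G$ and for all smaller graphs $G'$:
\begin{quote}
$(*)$ If $z$ lies on a cycle of $G'$ and $1\le j\le r(G')$, then $j$ or $j+1$ lies in $\K(G',z)$.
\end{quote}
We may assume that $j\ge1$. If $w$ lies on a cycle, apply $(*)$ and Lemma \ref{rules}(a). If $G-w$ is disconnected, apply Lemma \ref{rules}(b) and induction. Otherwise $G-w$ is connected and $w$ has degree at most one. If $w$ is isolated, or if its neighbor lies on a cycle, apply $(*)$ to $G-w$ and use Lemma \ref{rules}(c).

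In the remaining case, $w$ has a single neighbor $a$, which lies on no cycle. Let $z$ range over the other neighbors of $a$, and let $G_z$ be the component of $G-a$ containing $z$. These components are distinct, and $r(G)=\sum r(G_z)$. Write $j$ in the form (\ref{sum}).

Put $y=x_a$ and $Q_z=Q[x_z]/(f[y,x_z])$. Replacing the complex of the star at $a$ by its homology shows that $\bar C(G,w)$ is quasi-isomorphic to the tensor product over $Q$ of the complexes $Q_z\otimes_\A C_*(G_z)$. By (\ref{dd}), the element $\delta_z=f[x,y,x_z]$ of $Q_z$ is killed by $x_z-x$. So a cycle $\eta_z$ of $\bar C(G_z,z)$ gives a cycle $\delta_z\otimes\eta_z$ of the corresponding factor. We choose a cycle and a $Q$-linear functional to $Q$ in each factor, at height $j_z$, using the pairs $\eta_z,\psi_z$ given by induction.
\begin{itemize}
\item For $z=t$, take the cycle $\delta_t\otimes\eta_t$ and the functional $q\otimes\omega\mapsto q|_{x_t=x}\,\psi_t(\omega)$. The value is $\delta$.
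\item For $z\ne t$ with $j_z=0$, take the cycle $1$ and the functional that sends every variable of $G_z$ to $x$. The value is $1$.
\item For the other $z$, lift $\psi_z$ to $\A$ by Lemma \ref{rules}(d), and regard its values as polynomials in $x_z$. Take the cycle $\delta_z\otimes\eta_z$, and send $q\otimes\omega$ to the coefficient of $x_z^{m-2}$ in $q\,\psi_z(\omega)\in Q_z$. The value is $1$.
\end{itemize}
The product of these functionals, followed by $\lc$, takes the value $\lc(\delta)=1$ on the product of the cycles. Hence $j\in\Sigma(G,w)$.
\end{proof}

The next statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{final}
If $G$ is simple and $i\in\T(G)$, then $i\in\K(G,w)$ for some vertex $w$.
\end{proposition}

\begin{proof}
A shortest odd cycle is induced, so Proposition \ref{block}(a) covers $i=1$. It also covers graphs with just one cycle. If some $2$-connected block is not a polygon, Propositions \ref{block}(c) and \ref{glue}(a) cover all $i$ with $2\le i\le r(G)$.

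Otherwise at least two blocks are polygons. Let $B$ be one of them, of length $n$. By Propositions \ref{block}(a) and \ref{glue}(a), we need only consider $2\le i<n-2$ with $n-i$ odd. There is a vertex $w$ of $B$ and a decomposition $G=G_1*_wG_2$ in which $G_1$ contains $B$ and the possibly disconnected graph $G_2$ contains a cycle. Then $i-1\in\K(G_1,w)$ by Proposition \ref{block}(a), and $1\in\Sigma(G_2,w)$ by Proposition \ref{glue}(b). Lemma \ref{rules}(b) gives $i\in\K(G,w)$.
\end{proof}

\section{Computations for the algebras $\A_m$}

We return to $k=\Z$, and take $f=x^m$.

\subsection{Summands of order $m$}

\begin{corollary}\label{Am}
Let $m\ge2$, and let $G$ be a simple graph with $v$ vertices.
\begin{enumerate}
\item[(a)] For $i\ne1$, the group $H^i_{\A_m}(G)$ has torsion if and only if it has a direct summand $\Z_m$. This happens exactly when $i\in\T(G)$.
\item[(b)] If $G$ has an odd cycle, then $\Z_m$ is a summand of $H^1_{\A_m}(G)$. More precisely, an induced cycle of length $2g+1$ gives such a summand in degree $(m-1)(v-1)-g(m-2)$.
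\item[(c)] If $G$ has an even cycle, then $\Z_m$ is a summand of $H^2_{\A_m}(G)$.
\item[(d)] If $G$ is connected and $v\ge3$, then $H^{v-2,j}_{\A_m}(G)$ is $\Z^{\beta(G)}$ for $1\le j<m$, is $\Z_m^{\beta(G)}$ for $j=m$, and is zero otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything except the degree in (b) follows from Theorems \ref{main} and \ref{top}, since $\Theta$ preserves degree when $Dx$ has degree one. For that degree, specialize the standard product $\sigma$ of the cycle to $f=x^m$. The class $x_0^{m-1}\sigma\in H_0(G)$ is killed by $m$. The functional of Lemma \ref{detect} sends it to $x^{m-1}$, which generates the summand $\Z_m$ of $J_{x^m}$. So this class generates a summand $\Z_m$. Its polynomial degree is $m-1+g(m-2)$, and $0$-chains of polynomial degree $n$ are dual to cochains of degree $(m-1)v-n$. Now apply the universal coefficient theorem.
\end{proof}

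The degree in (b) is the one singled out for study in \cite{PPS09}.

\subsection{The first group of a bipartite graph}

The torsion subgroups of $H^1(G)$ and $H_0(G)$ are isomorphic. For $m=2$ the edge relations read $x_u=-x_{u'}$, so both are trivial when $G$ is bipartite. They are also trivial for even polygons and every $m$, by Fact \ref{polyfact}. One might therefore hope to remove the condition $i\ne1$ from Theorem \ref{main}(b). The next theorem shows that this is impossible for each $m\ge3$. The idea of reading torsion from a $2$-complex is due to \cite{PPS09}, where it is carried out for $m=3$.

\begin{theorem}\label{wild}
Let $X$ be a finite $2$-dimensional simplicial complex, and let $G_X$ be the bipartite graph of incidences between its vertices and its triangles. For every $m\ge3$, the torsion subgroup of $H_1(X;\Z)$ is a direct summand of $H^1_{\A_m}(G_X)$. In particular, every finite abelian group is a summand of $H^1_{\A_m}(G)$ for some connected bipartite graph $G$ that does not depend on $m$.
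\end{theorem}

\begin{proof}
Let $W$ be the group of simplicial $1$-chains of $X$ modulo boundaries. It is the direct sum of $H_1(X;\Z)$ and a free group. We show that $W$ is a summand of $H_0(G_X)$. The last assertion then follows by taking for $X$ a wedge of triangulated discs, each attached to a circle by a map of the required degree. Below, $u,u',w$ denote vertices of $X$, and $a,b$ denote triangles.

\medskip\noindent\emph{Step 1: a smaller summand.} Let $\Lambda$ be the tensor product of copies of $\A_m$ over the vertices of $X$. By (\ref{ring}), $H_0(G_X)$ is the tensor product over $\Lambda$ of the modules
\[
M_a=\Lambda[y]\big/\bigl(y^m,\ f[x_u,y]:u\in a\bigr).
\]
Modulo $y^m$ we have $yf[x_u,y]=x_uf[x_u,y]$. So $M_a$ is the free $\Lambda$-module on $1,y,\dots,y^{m-1}$ modulo the three vectors $\sum_nx_u^ny^{m-1-n}$.

Let $c_{n0}+c_{n1}z+c_{n2}z^2$ be the remainder of $z^n$ on division by $\prod_{u\in a}(z-x_u)$. For $l=0,1,2$ put
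\[
\xi_l=\sum_{n=0}^{m-1}c_{nl}\,y^{m-1-n}=y^{m-1-l}+\sum_{n=3}^{m-1}c_{nl}\,y^{m-1-n}.
\]
These elements and the powers $y^n$ with $n\le m-4$ form a basis, in which the three vectors become $\xi_0+x_u\xi_1+x_u^2\xi_2$. Hence $\xi_0,\xi_1,\xi_2$ generate a summand $N_a$ of $M_a$. Eliminate $\xi_0$, and rename $\xi_2$ and $\xi_1$ as $1$ and $t_a$. The relations of $N_a$ then say that
\[
q_{a,u}=x_u^2+x_ut_a
\]
is independent of $u\in a$.

The tensor product of the $N_a$ is a summand of $H_0(G_X)$. Grade it by giving each $x_u$ and $t_a$ degree one, and let $N$ be its part of degree three. The group $N$ is generated by the cubic monomials that are square free in the $t_a$. Its relations say that $x_wq_{a,u}$, and $t_bq_{a,u}$ for $b\ne a$, are independent of $u\in a$. When $m=3$ there are also the relations $x_u^3=0$.

\medskip\noindent\emph{Step 2: a map $W\to N$.} Send the oriented edge $[u,w]$ to $x_u^2x_w-x_ux_w^2$. The boundary of a triangle $a=[1,2,3]$ is sent to
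\[
q_{a,1}(x_2-x_3)+q_{a,2}(x_3-x_1)+q_{a,3}(x_1-x_2),
\]
which is zero in $N$. So we have a homomorphism $\iota:W\to N$.

\medskip\noindent\emph{Step 3: a left inverse.} Order the vertices of $X$, and also its triangles. Put $\mu(u,w)=[u,w]\in W$ if $uw$ is an edge and $u<w$, and $\mu(u,w)=0$ in all other cases. For each triangle $a$, choose a $W$-valued function $\zeta_a$ on the vertices that vanishes outside $a$ and satisfies
\[
\zeta_a(w)-\zeta_a(u)=[u,w]\qquad\text{for distinct }u,w\in a.
\]
This is possible because the boundary of $a$ is zero in $W$. For $a<b$, the function $\zeta_a-\zeta_b$ has a constant value $\kappa_{ab}$ on $a\cap b$. Put $\kappa_{ab}=0$ if the intersection is empty. Define
\begin{align*}
\phi(x_u^2x_w)&=\mu(u,w),\\
\phi(t_ax_ux_w)&=\zeta_a(w)-\mu(u,w)&&\text{for }u\in a,\\
\phi(t_at_bx_u)&=-\zeta_b(u)&&\text{for }a<b,\ u\in a,\\
\phi(t_at_bx_u)&=\kappa_{ab}-\zeta_a(u)&&\text{for }a<b,\ u\in b,
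\end{align*}
where $u=w$ is allowed, and let $\phi$ vanish on all other monomials. The second line is symmetric when both $u$ and $w$ lie in $a$, by the choice of $\zeta_a$. The last two lines agree on $a\cap b$.

We have $\phi(x_u^3)=0$ and $\phi(t_ax_u^2)=\zeta_a(u)$ for every $u$. It follows that $\phi(x_wq_{a,u})=\zeta_a(w)$ for $u\in a$. For $a<b$, $u\in a$ and $u'\in b$, we get $\phi(t_bq_{a,u})=0$ and $\phi(t_aq_{b,u'})=\kappa_{ab}$. None of these values depends on $u$ or $u'$, so $\phi$ is defined on $N$. Finally,
\[
\phi\iota[u,w]=\mu(u,w)-\mu(w,u)=[u,w].\qedhere
\]
\end{proof}

Two questions are left open. We have no criterion for $H^1_{\A_m}$ of a bipartite graph to have torsion when $m\ge3$; by Theorem \ref{wild}, such a criterion must take the homology of $2$-complexes into account. Also, Theorem \ref{main} produces one summand at each height, and we have counted all the summands only at height $v-2$.

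\end{document}
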